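\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\eb}{\mathbf{e}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\coker}{coker}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Class groups by lifting facets]{Torsionfreeness of class groups of edge rings and stable set rings by lifting facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higashitani and Matsushita showed that there is no torsion in the class group of
(i) the stable set ring of a perfect graph, or
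(ii) the edge ring of a graph with the odd cycle condition.
We give a short proof of this theorem, together with its rank formulas.
Both cases follow from one elementary lemma on lifting facets, by deleting one vertex at a time.
The proof of torsionfreeness uses no description of the facets and no block decomposition,
and it applies to the normalizations of both rings for every simple graph.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The class group of a normal toric ring is presented by the linear forms which define the facets of its cone.
Its rank depends only on the dimension and the number of facets, while its torsion depends on the arithmetic of those forms.
Hashimoto, Hibi and Noma (\cite{HHN}) showed that no torsion occurs for Hibi rings.
Higashitani and Matsushita (\cite[Theorem 1.1]{HM}) obtained the same conclusion for two families attached to graphs:
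\begin{itemize}
\item stable set rings of perfect graphs;
\item edge rings of graphs with the odd cycle condition.
\end{itemize}
Our purpose is to give a simpler proof of their theorem. The definitions are collected in Section~\ref{sec:pre}.

\subsection*{Stable set rings}
This half of the theorem already has short proofs.
In \cite[Proposition 3.1]{HM} it is read off from Chv\'atal's list of facets (\cite{Ch}).
It was later extended to compressed polytopes by Matsushita (\cite[Corollary 3.4]{M}),
and to normal toric rings of simplicial complexes by Herzog, Moradi and Qureshi (\cite[Section 1]{HMQ}).

\subsection*{Edge rings}
This is the harder half.
The proof of \cite[Theorem 3.6]{HM} starts from the list of facets due to Ohsugi and Hibi (\cite[Theorem 1.7]{OH98})
and computes a Smith normal form along a spanning tree, or along a spanning subgraph built on an induced odd cycle.
For this it constructs suitable fundamental sets, uses three kinds of linear relations among edges,
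and handles cut vertices by an induction on the blocks of the graph.
The result on compressed polytopes covers bipartite graphs and complete multipartite graphs,
but not all graphs with the odd cycle condition (see Example~\ref{ex}).
We know of no other proof of the general case.

\subsection{Results}

Throughout, $\kk$ is an arbitrary field and graphs are finite and simple.

\begin{thm}[{See Proposition~\ref{prop:stab} and Theorem~\ref{thm:edge}}]\label{thm:main}
Let $G$ be a graph with at least one vertex.
\begin{itemize}
\item[(1)] If $G$ is perfect and has $n+1$ maximal cliques, then $\Cl(\kk[\Stab_G])\cong\ZZ^n$.
\item[(2)] If $G$ satisfies the odd cycle condition and its edge polytope has $m$ facets, then $\Cl(\kk[G])\cong\ZZ^{m-\dim\kk[G]}$.
\end{itemize}
Without any hypothesis on $G$, the normalizations of $\kk[\Stab_G]$ and $\kk[G]$ have torsionfree class groups.
\end{thm}

Statements (1) and (2) are \cite[Theorem 1.1]{HM} in the precise form given in \cite[Proposition 3.1 and Theorem 3.6]{HM}.
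We do not revisit the classification of rings with class groups of small rank in \cite[Sections 4 and 5]{HM}.

Torsionfreeness amounts to saying that the forms defining the facets generate the dual lattice.
Instead of searching a list of facets for such generators, we construct them.
When a suitable vertex $v$ is added to a graph, every old facet form extends to an integral facet form,
and the coordinate $x_v$ supplies the one missing generator.

The extension used here is the sequential lifting of polyhedral combinatorics,
which goes back to Padberg (\cite{P}) and Nemhauser and Trotter (\cite{NT}).
Padberg used it to obtain facets of stable set polytopes from induced odd cycles.
In algebraic terms, each step passes to a Rees algebra, and our Lemma~\ref{lem:lift} is an elementary toric counterpart
of the comparison between the class groups of a ring and of its Rees algebras, studied by Herzog and Vasconcelos (\cite{HV}) and by Simis and Trung (\cite{ST}).
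We prove the lemma directly.
Our contribution is the observation that such steps reach every edge ring from a polynomial ring, so that they suffice to prove the theorem.

\subsection{Organization}

Section~\ref{sec:pre} fixes the notation and states the results which we quote.
Section~\ref{sec:proof} proves the lifting lemma and applies it first to stable set rings and then to edge rings.

\section{Preliminaries}\label{sec:pre}

In this section, we recall the standard presentation of the class group and introduce the two families of rings.

\subsection{Toric rings and their class groups}

Let $A\subset\ZZ^N$ be a finite set, let $\ZZ A$ be the group it generates, and let $\rank A$ be the rank of $\ZZ A$.
The toric ring $\kk[A]$ is the $\kk$-algebra generated by the Laurent monomials with exponents in $A$.
It has dimension $\rank A$, and its normalization $R_A$ is the algebra of the monoid $\RR_{\ge0}A\cap\ZZ A$ (see \cite[Chapter 4]{BG}).

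By a \textit{form} on $A$ we mean a homomorphism $f\colon\ZZ A\to\ZZ$.
A nonzero form $f$ is a \textit{facet form} if
\[
f\ge0\ \text{ on }A\qquad\text{and}\qquad\rank\{a\in A: f(a)=0\}=\rank A-1,
\]
that is, if the inequality $f\ge0$ defines a facet of the cone $\RR_{\ge0}A$.
Each facet has exactly one surjective facet form, and its other facet forms are positive integer multiples of that one.
Let $\Psi(A)$ be the set of surjective facet forms, so that $|\Psi(A)|$ is the number of facets.

\begin{prop}[{Chouinard \cite{Cho}; see \cite[Corollary 4.56]{BG} or \cite[Theorem 9.8.19]{V}}]\label{prop:cho}
The group $\Cl(R_A)$ is isomorphic to the cokernel of
\[
\sigma\colon\ZZ A\longrightarrow\ZZ^{\Psi(A)},\qquad x\longmapsto(f(x))_{f\in\Psi(A)}.
\]
\end{prop}

We will work with the following property of $A$:
\begin{itemize}
\item[(F)] every form on $A$ is an integer linear combination of facet forms.
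\end{itemize}
A linearly independent set satisfies (F), because the members of its dual basis are facet forms. This includes the empty set.
The next criterion is standard (compare \cite{HHN} and \cite[Section 3.1]{M}).

\begin{lem}\label{lem:free}
If $A$ satisfies {\rm(F)}, then $\Cl(R_A)\cong\ZZ^{|\Psi(A)|-\rank A}$.
\end{lem}
\begin{proof}
Choose a basis of $\ZZ A$. By (F), each of its coordinate functions is an integer combination of members of $\Psi(A)$.
These combinations give a left inverse of $\sigma$. Hence $\ZZ^{\Psi(A)}\cong\ZZ A\oplus\coker\sigma$, and $\coker\sigma$ is free of the stated rank.
\end{proof}

\subsection{Stable set rings and edge rings}\label{sec:rings}

Let $G$ be a graph on $[d]=\{1,\ldots,d\}$. We write $G\setminus v$ for the graph obtained by deleting a vertex $v$.
For $W\subset[d]$, put $\rho(W)=\sum_{i\in W}\eb_i\in\ZZ^d$, where $\eb_1,\ldots,\eb_d$ are the unit vectors.
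The set $W$ is \textit{stable} if it contains no edge. Put
\[
S_G=\{(\rho(W),1): W\text{ is stable}\}\subset\ZZ^{d+1},\qquad
A_G=\{\eb_i+\eb_j:\{i,j\}\in E(G)\}\subset\ZZ^d.
\]
The \textit{stable set ring} is $\kk[\Stab_G]=\kk[S_G]$ and the \textit{edge ring} is $\kk[G]=\kk[A_G]$.
The convex hulls of $S_G$ and $A_G$ are $\Stab_G\times\{1\}$ and $P_G$, where $\Stab_G$ is the \textit{stable set polytope} and $P_G$ is the \textit{edge polytope}.
The facets of these polytopes correspond to those of the cones $\RR_{\ge0}S_G$ and $\RR_{\ge0}A_G$.
(A point has one facet, the empty face.)

The following classical facts serve only to identify the rings with their normalizations and to count the facets of $\Stab_G$.
\begin{itemize}
\item If $G$ is perfect, then $\kk[\Stab_G]$ is normal (\cite{OH01}).
Moreover, for $d\ge1$, the facets of $\Stab_G$ are given without repetition by $x_i\ge0$ for $i\in[d]$
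and $\sum_{i\in Q}x_i\le1$ for the maximal cliques $Q$ (\cite[Theorem 3.1]{Ch}, \cite{P}).
\item If $G$ satisfies the \textit{odd cycle condition}, meaning that any two vertex-disjoint odd cycles are joined by an edge,
then $\kk[G]$ is normal (\cite{OH98,SVV}).
\end{itemize}

\section{Lifting of facets and torsionfreeness of class groups}\label{sec:proof}

In this section, we show that $S_G$ and $A_G$ satisfy (F) for every graph $G$, and we deduce Theorem~\ref{thm:main}.

\subsection{The lifting lemma}

\begin{lem}\label{lem:lift}
Let $A=A_0\sqcup A_1$ be a finite subset of $\ZZ^N$ with $A_1\ne\emptyset$. Assume that
\begin{itemize}
\item[(a)] some form $h$ on $A$ equals $0$ on $A_0$ and $1$ on $A_1$;
\item[(b)] $a-a'\in\ZZ A_0$ for all $a,a'\in A_1$.
\end{itemize}
If $A_0$ satisfies {\rm(F)}, then so does $A$.
\end{lem}
\begin{proof}
Fix $b\in A_1$ and let $r=\rank A$. By (b), we have $\ZZ A=\ZZ A_0+\ZZ b$.
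By (a), this sum is direct and $h$ is the coefficient of $b$.
In particular, $\rank A_0=r-1$ and $h$ is a facet form on $A$.

Let $f$ be a facet form on $A_0$. Extend it to $\ZZ A$ by $f(b)=0$, and define
\begin{equation}\label{eq:lift}
\widetilde f=f-\Bigl(\min_{a\in A_1}f(a)\Bigr)h.
\end{equation}
By (a), the form $\widetilde f$ agrees with $f$ on $A_0$, and its minimum on $A_1$ is $0$.
Thus it is nonzero and nonnegative on $A$.
It vanishes on a subset of $A_0$ of rank $r-2$ and at an element of $A_1$, which lies outside the span of $A_0$.
Hence $\widetilde f$ is a facet form on $A$.

Now let $g$ be any form on $A$. Since $A_0$ satisfies (F), we can write $g|_{\ZZ A_0}=\sum_ic_if_i$ with integers $c_i$ and facet forms $f_i$ on $A_0$.
Then $g-\sum_ic_i\widetilde f_i$ vanishes on $\ZZ A_0$, so it is an integer multiple of $h$.
\end{proof}

\subsection{Class groups of stable set rings}

For stable set rings, any vertex can be deleted.

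\begin{prop}\label{prop:stab}
For every graph $G$ on $[d]$, the set $S_G$ satisfies {\rm(F)}, and so the normalization of $\kk[\Stab_G]$ has a free class group.
If $d\ge1$ and $G$ is perfect with $n+1$ maximal cliques, then $\Cl(\kk[\Stab_G])\cong\ZZ^n$.
\end{prop}
\begin{proof}
The empty set and the singletons are stable, so $\ZZ S_G=\ZZ^{d+1}$.
We prove (F) by induction on $d$. For $d=0$, the set $S_G=\{1\}$ is linearly independent.
For $d\ge1$, apply Lemma~\ref{lem:lift} with $h=x_d$.
Here $A_0$ is a copy of $S_{G\setminus d}$ and generates the whole lattice $\{x\in\ZZ^{d+1}:x_d=0\}$, so (b) holds.

Lemma~\ref{lem:free} now gives freeness. For perfect $G$, the facts in Subsection~\ref{sec:rings} show that $\kk[\Stab_G]$ is normal
and that the rank is $(d+n+1)-(d+1)=n$.
\end{proof}

\subsection{Class groups of edge rings}

For edge rings, condition (b) requires a choice of the vertex.

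\begin{lem}\label{lem:vertex}
Let $H$ be a connected graph which is neither a single vertex nor an odd cycle.
Then $H$ has a vertex $v$ such that any two neighbors of $v$ are joined in $H\setminus v$ by a walk of even length.
\end{lem}
\begin{proof}
Let $C$ be a single vertex of $H$ if $H$ is bipartite, and a shortest odd cycle of $H$ otherwise.
A chord of an odd cycle produces a shorter odd cycle, so $C$ is an induced subgraph. As $H\ne C$, some vertex lies outside $C$.
Let $v$ be a vertex at maximum distance from $C$.
A shortest path from any other vertex to $C$ avoids $v$, so $H\setminus v$ is connected and contains $C$.

Join two given neighbors of $v$ by a walk in $H\setminus v$ which visits $C$.
If $H$ is bipartite, they lie in the same color class, so the walk is even.
Otherwise, we make the walk even by inserting one round of $C$ if necessary.
\end{proof}

\begin{thm}\label{thm:edge}
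For every graph $G$, the set $A_G$ satisfies {\rm(F)}, and so the normalization of $\kk[G]$ has class group $\ZZ^{|\Psi(A_G)|-\dim\kk[G]}$.
If $G$ satisfies the odd cycle condition, this group is $\Cl(\kk[G])$.
\end{thm}
\begin{proof}
We prove (F) by induction on the number of vertices.
Suppose first that every component of $G$ is a single vertex or an odd cycle.
In a linear relation among the elements of $A_G$, consecutive edges of a cycle have opposite coefficients.
The cycles are odd, so all coefficients vanish. Thus $A_G$ is linearly independent and satisfies (F).

Otherwise, Lemma~\ref{lem:vertex} applies to some component and gives a vertex $v$. Put
\[
A_0=A_{G\setminus v},\qquad A_1=\{\eb_v+\eb_u: u\text{ is a neighbor of }v\},\qquad h=x_v.
\]
Then $A_G=A_0\sqcup A_1$, $A_1\ne\emptyset$, and (a) holds.
For neighbors $u,u'$ of $v$, take a walk $u=u_0,u_1,\ldots,u_{2k}=u'$ in $G\setminus v$. Then
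\[
(\eb_v+\eb_u)-(\eb_v+\eb_{u'})=\sum_{i=0}^{2k-1}(-1)^i(\eb_{u_i}+\eb_{u_{i+1}})\in\ZZ A_0,
\]
which is (b). By induction $A_0$ satisfies (F), and by Lemma~\ref{lem:lift} so does $A_G$.

The remaining assertions follow from Lemma~\ref{lem:free} and the normality of $\kk[G]$ under the odd cycle condition.
\end{proof}

Since $|\Psi(A_G)|$ is the number of facets of $P_G$, the proof of Theorem~\ref{thm:main} is complete.

\begin{rem}
The set $\Psi$ in \cite[Theorem 3.6]{HM} consists of one normalized form for each facet of $P_G$, so it is our $\Psi(A_G)$.
There it is enumerated by means of \cite[Theorem 1.7]{OH98}, through regular vertices and fundamental sets,
or through ordinary vertices and acceptable sets in the bipartite case.
That enumeration is needed only to evaluate $|\Psi|$ for a particular graph.
\end{rem}

\begin{ex}\label{ex}
Write a form on $A_G$ as $\sum_iy_ix_i$ with rational $y_i$. Then \eqref{eq:lift} keeps the old coefficients and gives the new vertex $v$ the coefficient
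\[
y_v=-\min\{y_u: u\text{ is a neighbor of }v\}.
\]
Let $G$ consist of the triangles on $\{1,2,3\}$ and $\{4,5,6\}$ and the edge $\{3,4\}$. It satisfies the odd cycle condition.
Starting from the first triangle and adding $4,5,6$ in this order, we obtain the facet forms with coefficient vectors
\[
\begin{array}{lll}
\tfrac12(1,1,-1,1,-1,1),&\tfrac12(1,-1,1,-1,1,1),&\tfrac12(-1,1,1,-1,1,1),\\[3pt]
(0,0,0,1,-1,1),&(0,0,0,0,1,0),&(0,0,0,0,0,1).
\end{array}
\]
They are a basis of the group of forms, and the cut vertices $3$ and $4$ needed no special treatment.
The fourth form takes the value $1$ on the edge $\{3,4\}$ and $2$ on the edge $\{4,6\}$.
A facet form of a compressed polytope takes only one nonzero value on its lattice points (\cite[Theorem 2.4]{Su}), so $P_G$ is not compressed.
\end{ex}

\end{document}
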